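\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\imp}{\supset}
\newcommand{\IPL}{\mathrm{IPL}}
\newcommand{\FRJ}{\mathbf{FRJ}}
\newcommand{\FRT}{\mathbf{FRT}_L(G)}
\newcommand{\GT}{\mathbf{Gt}_L(G)}
\newcommand{\Sf}{\mathrm{Sf}(G)}
\newcommand{\Sl}{\mathrm{Sl}(G)}
\newcommand{\Sr}{\mathrm{Sr}(G)}
\newcommand{\PV}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\Fork}{\mathrm{Fork}}
\newcommand{\emb}{\preccurlyeq}
\newcommand{\DB}{\mathtt{D}_G}

\title{Duality and minimal countermodels in forward proof-search for all
  the logics of finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
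\institute{}

\begin{document}
\maketitle

\begin{abstract}
  A forward refutation calculus builds countermodels by saturation.
  For Intuitionistic Propositional Logic, Fiorentini and Ferrari gave
  such a calculus which yields countermodels of minimal height and whose
  saturated databases can be turned into proofs. We extend both results
  to every intermediate logic characterized by a class of finite trees.
  The proofs are extracted, without backtracking, in a new terminating
  cut-free calculus with the subformula property. Our refutations also
  attain the minimum number of worlds, which the earlier calculus can
  miss by an unbounded factor. Finally, we determine the cost of this
  stronger minimality: deciding whether there is a countermodel with at
  most $k$ worlds, with $k$ in binary, is NEXPTIME-complete if the logic
  admits all binary trees, as Intuitionistic Logic does, and NP-complete
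  otherwise.
\end{abstract}

\section{Introduction}

A prover based on the inverse method~\cite{DV} starts from the axioms
and accumulates consequences, until it meets the goal or runs out of new
facts. Fiorentini and Ferrari~\cite{FF} showed that the accumulated
facts can also be refutations. Their calculus $\FRJ(G)$ derives the goal
$G$ exactly when $G$ does not belong to Intuitionistic Propositional
Logic ($\IPL$), and they prove two main results about it. The first is
\emph{duality}: if the search fails, its saturated database guides the
construction of a sequent proof of $G$, with no backtracking. The second
is \emph{minimality}: if $G\notin\IPL$, some derivation describes a
countermodel of minimal height. They observe that the number of worlds
need not be minimal, and they leave other logics for future work. Since
then, forward refutation calculi have been given for
$\mathbf{S4}$~\cite{FFS4} and for the G\"odel-Dummett
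logics~\cite{FFGD}, and intuitionistic countermodels with the fewest
worlds have been computed by Answer Set Programming~\cite{ASP}.

We prove duality and minimality for every \emph{tree logic}, that is,
for the logic $L$ of an arbitrary nonempty class of finite trees. Tree
logics include $\IPL$, the G\"odel-Dummett logics, the logics of bounded
depth and the Gabbay-de Jongh logics of bounded branching~\cite{GdJ}.

In $\IPL$, each implication to be refuted can be given a successor of
its own. In a tree logic, several implications may have to share a
successor, and what can be placed above one successor depends on what
lies above the others. By Kruskal's theorem, a finite amount of
information about the shape of a model suffices to control this, and we
attach it to sequents as a label. The harder point is duality. A failed
search only tells us that the implications cannot be distributed among
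the successors in an admissible way, and this has to be converted into a
finite proof. We do so by a single rule, $\mathrm{Split}$, which we
justify from explicit instances of axioms of $L$.

In Sec.~\ref{sec:frt} we define the forward calculus $\FRT$, and in
Sec.~\ref{sec:search} we saturate it in time $2^{O(|G|)}$. In
Sec.~\ref{sec:gt} we introduce the dual calculus $\GT$ and prove our
main result, Theorem~\ref{th:duality}: exactly one of the two calculi
derives $G$, and if $G\in L$ then any saturated database yields, without
backtracking, a cut-free derivation of $G$ of quadratic height.

In Sec.~\ref{sec:min} we turn to minimality, where we gain something
already for $\IPL$. The frame of every countermodel is the frame of an
extracted model, so both the minimum height and the minimum number of
worlds are attained. The saturation procedure returns a countermodel of
minimal height which is no larger than any tree-shaped countermodel of
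that height (Theorem~\ref{th:min}). Both guarantees on size fail for
$\FRJ(G)$ by an unbounded factor (Ex.~\ref{ex:gap}). Lastly, we classify
the complexity of minimizing the number of worlds in all tree logics
(Theorem~\ref{th:dich}). It follows that, unless
$\mathrm{EXPTIME}=\mathrm{NEXPTIME}$, no exponential-time procedure
always finds a smallest intuitionistic countermodel.

\section{Preliminaries}\label{sec:prel}

Formulas are built from a set $\PV$ of variables by $\land$, $\lor$,
$\imp$ and $\bot$. We put $\neg A=A\imp\bot$, $\bigvee\emptyset=\bot$
and $\bigwedge\emptyset=\neg\bot$. Throughout, $G$ is the goal, $N=|G|$
is its number of symbols and $\Sf$ is its set of subformulas. As
in~\cite{FF}, $\Sl$ and $\Sr$ are the sets of \emph{left} and
\emph{right} subformulas: $G$ is right, the antecedent of an implication
is on the side opposite to the implication, and all other immediate
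subformulas keep the side. We write $\bG$ for the set of variables and
implications in $\Sl$, and $\Delta^\imp$ for the set of implications in
$\Delta$.

A \emph{frame} is a finite poset with a least element, the root. A
\emph{model} is a frame with a monotone valuation $V$, and forcing is
defined as usual~\cite{CZ}. A world \emph{refutes} a formula if it does
not force it. It forces (refutes) a set if it forces (refutes) each
member. A \emph{countermodel} for $G$ is a model whose root refutes $G$.
The \emph{children} of a world are its immediate successors, and a world
with no children is \emph{final}. The \emph{height} of a frame is the
size of its longest chain minus one. We repeatedly use:
\begin{equation}\label{eq:imp}
  \alpha\Vdash A\imp B\quad\mbox{iff}\quad
  (\alpha\nVdash A\mbox{ or }\alpha\Vdash B)
  \mbox{ and every child of $\alpha$ forces }A\imp B.
\end{equation}

A \emph{tree} is a frame in which the predecessors of each world form a
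chain. A \emph{forest} is a finite multiset of trees, taken up to
isomorphism. We write $0$ for the empty forest, $+$ for multiset union
and $\bullet P$ for the tree obtained by placing a root below the forest
$P$. A tree is identified with a one-element forest. \emph{Homeomorphic
embedding} $\emb$ is the partial order defined recursively by:
\begin{itemize}
\item $T_1+\dots+T_n\emb T'_1+\dots+T'_k$ iff there is an injection $f$
  such that $T_l\emb T'_{f(l)}$ for every $l$;
\item $\bullet P\emb\bullet Q$ iff $P\emb Q$ or $\bullet P\emb Q$.
\end{itemize}
By Kruskal's theorem~\cite{Kruskal}, every set of trees has finitely
many $\emb$-minimal elements.

The \emph{unravelling} of a world $\alpha$ with children
$\beta_1,\dots,\beta_k$ is the tree
$U(\alpha)=\bullet(U(\beta_1)+\dots+U(\beta_k))$. Note that
$\alpha\le\beta$ implies $U(\beta)\emb U(\alpha)$. For a frame or model
$\K$, we write $U(\K)$ for the unravelling of its root. A frame $\K$ is
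a p-morphic image of $U(\K)$, and p-morphic images preserve
validity~\cite{CZ}.

\begin{lemma}\label{lem:prune}
  For every model $\K$ there is a model on a tree $T\emb U(\K)$ whose
  root forces the same subformulas of $G$ as the root of $\K$, such that
  $T$ has height at most $N$ and each world has at most $N$ children.
\end{lemma}
\begin{proof}
  Call the set of subformulas of $G$ forced at a world its \emph{type}.
  Take a smallest model on a tree $T\emb U(\K)$ with the required type
  at the root; one exists, by unravelling. By~\eqref{eq:imp}, the type
  of a world is determined by its variables and by the set of
  implications in $\Sf$ refuted at some child. So the types of the
  remaining worlds do not change if we replace the subtree at $\alpha$
  by the subtree at a child of the same type. Nor do they change if we
  select, for each implication in $\Sf$ refuted at a child of $\alpha$,
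  one such child, and delete the subtrees at the other children. Both
  operations give a tree embedded in $T$. By minimality, types grow
  strictly along chains and no world has more than $N$ children. \qed
\end{proof}

\paragraph{Axioms for trees.}
For $n\ge0$ and formulas $R$, $\bar Q=Q_1,\dots,Q_n$ and
$\bar C=C_1,\dots,C_n$, let $\Fork(R,\bar Q,\bar C)$ be the formula
\[
  \Bigl(\bigl(\bigvee_{l}(R\imp Q_l\lor C_l)\bigr)\imp R\Bigr)
  \land\Bigl(R\imp\bigwedge_{l<l'}(Q_l\lor Q_{l'})\Bigr)\;\imp\;R .
\]
We say that a world $\alpha$ \emph{forks} for $(R,\bar Q,\bar C)$ if:
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item $\alpha$ refutes $R$ and every $\beta>\alpha$ forces $R$;
\item every $\beta>\alpha$ refutes $Q_l$ for at most one $l$;
\item for every $l$, some $\beta>\alpha$ refutes both $Q_l$ and $C_l$.
\end{enumerate}

\begin{lemma}\label{lem:fork}
  A world $\gamma$ refutes $\Fork(R,\bar Q,\bar C)$ iff some
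  $\alpha\ge\gamma$ forks for $(R,\bar Q,\bar C)$.
\end{lemma}
\begin{proof}
  Let $\alpha$ fork. By (W1) and (W3) it refutes each
  $R\imp Q_l\lor C_l$, so by (W1) it forces the first conjunct of the
  antecedent. By (W1) and (W2) it forces the second conjunct, and it
  refutes $R$. Conversely, let $\alpha\ge\gamma$ be maximal among the
  worlds forcing both conjuncts and refuting $R$. Maximality gives (W1),
  and then the second conjunct gives (W2). By the first conjunct,
  $\alpha$ refutes each $R\imp Q_l\lor C_l$. A world witnessing this
  forces $R$, so it differs from $\alpha$, and (W3) holds. \qed
\end{proof}

For a tree $F=\bullet(F_1+\dots+F_n)$ we define recursively
\[
  \varphi_F\;=\;\Fork(r,\;q_1,\dots,q_n,\;
  \varphi_{F_1},\dots,\varphi_{F_n}),
\]
where the $\varphi_{F_l}$ are renamed so as to share no variables, and
$r,q_1,\dots,q_n$ are new.

\begin{lemma}\label{lem:phi}
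  A world $\gamma$ of a frame refutes $\varphi_F$ under some valuation
  iff $F\emb U(\gamma)$.
\end{lemma}
\begin{proof}
  By induction on $F$. Suppose that $\gamma$ refutes $\varphi_F$, and
  let $\alpha\ge\gamma$ fork. By (W3) and monotonicity, for each $l$
  some child $\gamma_l$ of $\alpha$ refutes $q_l$ and $\varphi_{F_l}$.
  These children are distinct by (W2), and $F_l\emb U(\gamma_l)$ by the
  induction hypothesis. Thus $F\emb U(\alpha)\emb U(\gamma)$.

  If $F\emb U(\gamma)$, some $\alpha\ge\gamma$ has distinct children
  $\gamma_l$ with $F_l\emb U(\gamma_l)$. Evaluate the variables of
  $\varphi_{F_l}$ so that $\gamma_l$ refutes it. Make $r$ false exactly
  at the worlds $\le\alpha$, and $q_l$ false exactly at the worlds
  $\le\gamma_l$. The only world $\beta>\alpha$ refuting $q_l$ is
  $\gamma_l$, so $\alpha$ forks. \qed
\end{proof}

From now on, $L$ is the set of formulas valid on a fixed nonempty class
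$\mathcal C$ of trees. An \emph{$L$-frame} is a frame validating $L$;
$L$-models and $L$-countermodels are those based on $L$-frames. Clearly
$G\notin L$ iff $G$ has an $L$-countermodel.

\begin{lemma}\label{lem:basis}
  There is a finite set $\Fcal$ of trees such that $\varphi_F\in L$ for
  all $F\in\Fcal$, and a frame $\K$ is an $L$-frame iff no $F\in\Fcal$
  embeds in $U(\K)$.
\end{lemma}
\begin{proof}
  Let $\Fcal$ consist of the minimal trees that embed in no member of
  $\mathcal C$. It is finite by Kruskal's theorem. By
  Lemma~\ref{lem:phi}, for $F\in\Fcal$ we have $\varphi_F\in L$, and $F$
  does not embed in the unravelling of any $L$-frame.

  If no $F\in\Fcal$ embeds in $U(\K)$, then $U(\K)$ embeds in a member
  of $\mathcal C$. So it suffices to show that
  $\bullet P\emb\bullet Q$ makes $\bullet P$ a p-morphic image of
  $\bullet Q$. We use induction on $\bullet Q$. If $P\emb Q$, map
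  distinct trees of $Q$ onto the trees of $P$. If $\bullet P\emb Q$, map
  one tree of $Q$ onto $\bullet P$. In both cases, send the root to the
  root and all remaining worlds to one final world of $\bullet P$. This
  is a surjective p-morphism. \qed
\end{proof}

We fix such a set $\Fcal$. All the constructions below are effective in
$\Fcal$, and constants in $O(\cdot)$ may depend on it. For $\IPL$ we
have $\Fcal=\emptyset$. For branching at most $k$, $\Fcal$ contains only
the tree consisting of a root with $k+1$ final children; the case $k=1$
is G\"odel-Dummett logic. Bounded depth corresponds to a chain.

\section{The calculus $\FRT$}\label{sec:frt}

We first define the labels. Let $\Pat$ be the least set of forests that
contains $0$ and the members of $\Fcal$, and that contains $P$ whenever
it contains $\bullet P$ or some $P+Q$. This set is finite. Let $\Tr$ be
the set of trees in $\Pat$ and let $s_L=\Tr\setminus\Fcal$. For
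$m\subseteq\Pat$ and $s,s_1,\dots,s_k\subseteq\Tr$, with $k\ge0$, we set
\begin{align*}
  m\oplus s&=m\cup\{P+F\in\Pat\mid P\in m,\ F\in s\},\\
  m^\bullet&=\{\bullet P\in\Tr\mid \bullet P\in m\mbox{ or }P\in m\},\\
  J(s_1,\dots,s_k)&=(\{0\}\oplus s_1\oplus\dots\oplus s_k)^\bullet,\\
  \lab(\alpha)&=\{F\in\Tr\mid F\emb U(\alpha)\},
\end{align*}
where $\oplus$ associates to the left. These have the following
properties.
\begin{enumerate}[label=(J\arabic*),leftmargin=*]
\item A tree $F=\bullet(F_1+\dots+F_n)$ of $\Tr$ is in
  $J(s_1,\dots,s_k)$ iff either $F\in s_j$ for some $j$, or there is an
  injection $f$ with $F_l\in s_{f(l)}$ for every $l$.
\item The value of $J$ does not depend on the order of the arguments,
  and it can only grow when an argument is enlarged or added.
\item If $\beta_1,\dots,\beta_k$ are the children of $\alpha$, then
  $\lab(\alpha)=J(\lab(\beta_1),\dots,\lab(\beta_k))$.
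\item A frame with root $\rho$ is an $L$-frame iff
  $\lab(\rho)\subseteq s_L$.
\end{enumerate}
Indeed, by induction on $k$, the set
$\{0\}\oplus s_1\oplus\dots\oplus s_k$ consists of the forests in $\Pat$
obtained by taking at most one tree from each $s_j$. This gives (J1),
which implies (J2) and, by the definition of $\emb$, (J3). Property (J4)
restates Lemma~\ref{lem:basis}.

As in~\cite{FF}, there are two kinds of sequents.
\begin{itemize}
\item A \emph{regular} sequent $\Gamma\Rightarrow_s\Delta$ has
  $\Gamma\subseteq\Sl$, $\Delta\subseteq\Sr$ and $s\subseteq s_L$. It
  describes a world forcing $\Gamma$ and refuting $\Delta$.
\item An \emph{irregular} sequent $\Theta\rightarrow_m\Lambda$ has
  $\Theta\subseteq\bG$, $\Lambda\subseteq\Sr^\imp$ and $m\subseteq\Pat$.
  It describes a list of worlds, all forcing $\Theta$, such that each
  member of $\Lambda$ is refuted by one of them.
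\end{itemize}
There are $O(4^N)$ sequents, and three rules.

\paragraph{Axiom and rule $\mathrm{Add}$.}
The axiom describes the empty list, and $\mathrm{Add}$ appends a world:
\[
  \frac{}{\;\bG\rightarrow_{\{0\}}\emptyset\;}\;\mathrm{Ax}
  \qquad\qquad
  \frac{\Theta\rightarrow_m\Lambda\qquad\Gamma\Rightarrow_s\Delta}
       {\Theta\cap\Gamma\rightarrow_{m\oplus s}\Lambda\cup\Delta^\imp}
  \;\mathrm{Add}
\]

\paragraph{Join rule.}
This rule places a new world, with set of variables $X$, below the list:
\[
  \frac{\Theta\rightarrow_m\Lambda}
       {\Gamma\Rightarrow_{m^\bullet}\Delta}\;\mathrm{Join}
  \qquad X\subseteq\Theta\cap\PV,\quad m^\bullet\subseteq s_L .
\]
Membership of a left subformula in $\Gamma$, and of a right subformula
in $\Delta$, is defined by recursion on the formula:
\[
\begin{array}{c|l|l}
 &\ \mbox{is in $\Gamma$ iff}&\ \mbox{is in $\Delta$ iff}\\ \hline
 p&\ p\in X&\ p\notin X\\
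 \bot&\ \mbox{never}&\ \mbox{always}\\
 A\land B&\ A\in\Gamma\mbox{ and }B\in\Gamma
         &\ A\in\Delta\mbox{ or }B\in\Delta\\
 A\lor B&\ A\in\Gamma\mbox{ or }B\in\Gamma
        &\ A\in\Delta\mbox{ and }B\in\Delta\\
 A\imp B\ &\ A\imp B\in\Theta\mbox{ and }(A\in\Delta\mbox{ or }B\in\Gamma)\
        &\ A\imp B\in\Lambda\mbox{ or }(A\in\Gamma\mbox{ and }B\in\Delta)
\end{array}
\]

A \emph{derivation} is a list of lines. Each line is a sequent obtained
by a rule from specified earlier lines, every line but the last is used,
and the last line is regular. It is a derivation \emph{of $G$} if it
ends in some $\Gamma\Rightarrow_s\Delta$ with $G\in\Delta$.

A regular line $\sigma=\Gamma\Rightarrow_s\Delta$ comes from
$\mathrm{Ax}$, followed by $k\ge0$ applications of $\mathrm{Add}$ and
one of $\mathrm{Join}$. The regular premises
$\sigma_j=\Gamma_j\Rightarrow_{s_j}\Delta_j$ of these applications are
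the \emph{sources} of $\sigma$. If $\Theta\rightarrow_m\Lambda$ is the
premise of $\mathrm{Join}$, then
\begin{equation}\label{eq:src}
  \Theta=\bG\cap\Gamma_1\cap\dots\cap\Gamma_k,\qquad
  \Lambda=\Delta_1^\imp\cup\dots\cup\Delta_k^\imp,\qquad
  s=J(s_1,\dots,s_k).
\end{equation}
The \emph{rank} of $\sigma$ is $0$ if $k=0$, and otherwise one plus the
largest rank of a source. Its \emph{weight} is one plus the sum of the
weights of $\sigma_1,\dots,\sigma_k$. The rank and the weight of a
derivation are those of its last line.

\subsection{Countermodels and soundness of $\FRT$}

The worlds of the model $\Mod(\Dcal)$ \emph{extracted} from a derivation
$\Dcal$ are the regular lines of $\Dcal$. The order is the least one in
which every line lies below its sources, and
$V(\Gamma\Rightarrow_s\Delta)=\Gamma\cap\PV$. The root is the last line,
and $V$ is monotone by~\eqref{eq:src} and the condition
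$X\subseteq\Theta$. The height of $\Mod(\Dcal)$ is the rank of $\Dcal$,
and its number of worlds is at most the weight of $\Dcal$.

\begin{lemma}\label{lem:sound}
  Every world $\sigma=\Gamma\Rightarrow_s\Delta$ of $\Mod(\Dcal)$ forces
  $\Gamma$, refutes $\Delta$ and satisfies $\lab(\sigma)\subseteq s$.
\end{lemma}
\begin{proof}
  By induction on the position of $\sigma$ in $\Dcal$. The children of
  $\sigma$ are among its sources, so $\lab(\sigma)\subseteq s$ by (J2),
  (J3) and~\eqref{eq:src}. For the other claims we use a secondary
  induction on formulas, in which only implications are not immediate.
  If $A\imp B\in\Gamma$, then $A\imp B\in\Theta$, so all children force
  it. Moreover $\sigma$ refutes $A$ or forces $B$, and~\eqref{eq:imp}
  applies. If $A\imp B\in\Delta$, either a source refutes it, or
  $\sigma$ forces $A$ and refutes $B$. In both cases $\sigma$ refutes
  it. \qed
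\end{proof}

Together with (J4), this gives:

\begin{theorem}[Soundness of $\FRT$]\label{th:sound}
  If $\Dcal$ is a derivation of $G$, then $\Mod(\Dcal)$ is an
  $L$-countermodel for $G$. \qed
\end{theorem}

\subsection{From models to derivations}

\begin{lemma}\label{lem:sim}
  Let $\K$ be an $L$-model with root $\rho$. There is a derivation
  $\Dcal$ of a sequent $\Gamma\Rightarrow_{\lab(\rho)}\Delta$ such that:
  \begin{enumerate}[label=(\roman*)]
  \item $\Gamma$ contains every left subformula forced at $\rho$, and
    $\Delta$ contains every right subformula refuted at $\rho$;
  \item $\Mod(\Dcal)$ and $\K$ have isomorphic frames, and the weight of
    $\Dcal$ is the number of worlds of $U(\K)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Going from the final worlds to the root, we write one regular line
  $\sigma_\alpha$ for each world $\alpha$, with label $\lab(\alpha)$ and
  satisfying (i) for $\alpha$. Its sources are the lines of the children
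  of $\alpha$, each taken once; this gives (ii).

  Let $\Theta$ and $\Lambda$ be as in~\eqref{eq:src}. By (i) for the
  children, $\Theta$ contains all members of $\bG$ forced at $\alpha$,
  and $\Lambda$ contains all right implications refuted at some child.
  So we may take $X=V(\alpha)\cap\Sl$. By (J3) and (J4) the new label is
  $\lab(\alpha)\subseteq\lab(\rho)\subseteq s_L$, hence $\mathrm{Join}$
  applies. Now (i) for $\alpha$ follows by induction on formulas,
  comparing the last row of the table with~\eqref{eq:imp}. \qed
\end{proof}

\section{The proof-search procedure and saturated databases}
\label{sec:search}

We say that $\Gamma'\Rightarrow_{s'}\Delta'$ \emph{subsumes}
$\Gamma\Rightarrow_s\Delta$ if $\Gamma\subseteq\Gamma'$,
$\Delta\subseteq\Delta'$ and $s'\subseteq s$. Following~\cite{FF}, a
\emph{saturated database} for $G$ is a set of derivable regular sequents
such that every derivable regular sequent is subsumed by one of them.
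Since subsumption is a partial order, the maximal derivable regular
sequents form the least saturated database.

The procedure \textsc{FSearch} computes tables $R_0,\dots,R_N$. An entry
is a regular sequent, stored with a derivation (by pointers) and its
weight. Starting from $R_{-1}=\emptyset$, the table $R_h$ is obtained as
follows.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Form a directed graph on the irregular sequents. Each instance of
  $\mathrm{Add}$ whose regular premise is in $R_{h-1}$, with weight $w$,
  gives an edge of length $w$ from its irregular premise to its
  conclusion.
\item Compute a shortest path from the axiom to each reachable vertex.
\item Apply $\mathrm{Join}$ in all possible ways to the ends of these
  paths. For each conclusion, store in $R_h$ a lightest derivation so
  obtained.
\end{enumerate}

\begin{theorem}\label{th:search}
  \textsc{FSearch} runs in time $2^{O(N)}$. The table $R_h$ contains
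  exactly the sequents having a derivation of rank at most $h$, each
  with a lightest such derivation. The sequents of $R_N$ form a
  saturated database.
\end{theorem}
\begin{proof}
  A line has rank at most $h$ iff all its sources have rank at most
  $h-1$. Replacing the derivations of the sources by those in $R_{h-1}$
  does not increase its weight, which becomes one plus the length of a
  path in the graph. So the second claim follows by induction on $h$.

  There are $2^{O(N)}$ sequents and rule instances. A shortest path has
  $2^{O(N)}$ edges, so the weights in $R_h$ are at most
  $2^{O(N(h+1))}$ and take $O(N^2)$ bits. This gives the time bound.

  Let $\Dcal$ derive $\sigma$, and apply Lemma~\ref{lem:prune} to
  $\Mod(\Dcal)$. This does not enlarge the label of the root, so the
  result is an $L$-model. Lemma~\ref{lem:sim} turns it into a derivation
  of rank at most $N$, whose last sequent subsumes $\sigma$ by
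  Lemma~\ref{lem:sound}. \qed
\end{proof}

\section{The calculus $\GT$ and duality}\label{sec:gt}

A $\GT$-sequent has the form $\tau=\Psi\vdash_s\Omega$, with
$\Psi\subseteq\Sf$, $\Omega\subseteq\Sr$ and $s\subseteq s_L$. We write
$\tau[\Psi';\Omega']$ for
$\Psi\cup\Psi'\vdash_s\Omega\cup\Omega'$, and $\cdot$ for an empty set.
The sequent $\tau$ is an \emph{axiom} if $\bot\in\Psi$ or
$\Psi\cap\Omega\neq\emptyset$.

\paragraph{Local rules.}
The following rules have conclusion $\tau$. They can be applied only if
every premise differs from $\tau$.
\[
\begin{array}{l|l|l}
 \mbox{Rule }&\ \mbox{Condition}&\ \mbox{Premises}\\ \hline
 L\land&\ A\land B\in\Psi\cap\Sl&\ \tau[A,B;\cdot]\\
 L\lor&\ A\lor B\in\Psi\cap\Sl&\ \tau[A;\cdot]\quad\tau[B;\cdot]\\
 L\imp&\ A\imp B\in\Psi\cap\Sl\ &\ \tau[\cdot;A]\quad\tau[B;\cdot]\\
 R\land&\ A\land B\in\Omega&\ \tau[\cdot;A]\quad\tau[\cdot;B]\\
 R\lor&\ A\lor B\in\Omega&\ \tau[\cdot;A,B]\\
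 R\imp&\ A\imp B\in\Omega,\ A\in\Psi&\ \tau[\cdot;B]
\end{array}
\]

\paragraph{Rule $\mathrm{Split}$.}
A sequent $\tau=\Psi\vdash_s\Omega$ is \emph{critical} if it is not an
axiom and no local rule applies to it. For such a sequent let
\[
  \Lambda=\{A\imp B\in\Omega\mid A\notin\Psi\}.
\]
A \emph{task} is a pair $(\Lambda',s')$ with
$\emptyset\neq\Lambda'\subseteq\Lambda$ and $s'\subseteq s$. A
\emph{plan} is a set of $k\ge0$ tasks $(\Lambda_j,s_j)$ such that
$\Lambda_1,\dots,\Lambda_k$ partition $\Lambda$ and
$J(s_1,\dots,s_k)\subseteq s$. Thus a plan is an admissible way of
distributing $\Lambda$ among the children of a world. A set $\Bcal$ of
tasks is \emph{blocking} if it contains a task of every plan. For each
critical $\tau$ and each blocking set $\Bcal$ we have the rule
\[
  \frac{\{\,\tau[A;B]\mid A\imp B\in\Lambda\,\}\qquad
        \{\,\Psi,C\vdash_{s'}\Lambda'\mid
            (\Lambda',s')\in\Bcal,\ C\in\Omega\,\}}
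       {\tau=\Psi\vdash_s\Omega}\;\mathrm{Split}
\]

Derivations are trees built by these rules from the axioms. A
$\GT$-derivation \emph{of $G$} is a derivation of
$\cdot\vdash_{s_L}G$.

The formula $C$ in $\mathrm{Split}$ ensures termination: since $\tau$ is
not an axiom, $C\notin\Psi$. So every rule, read upwards, either
enlarges $\Psi$, or keeps $\Psi$ and enlarges $\Omega$. Hence:

\begin{lemma}\label{lem:term}
  Every branch built by backward application of the rules of $\GT$
  contains at most $(N+1)^2$ sequents. \qed
\end{lemma}

We state soundness in a form which shows how the axioms of $L$ are used.
For $F\in\Tr$, let $\Xi_F$ be the finite set of all instances of
$\varphi_F$ in which each variable is replaced by some formula
$\bigvee\Omega$ with $\Omega\subseteq\Sr$. Let
$\Xi(s)=\bigcup_{F\in\Tr\setminus s}\Xi_F$. The next lemma concerns
arbitrary models, and is proved at the end of the section.

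\begin{lemma}[Soundness of $\GT$]\label{lem:gtsound}
  If $\Psi\vdash_s\Omega$ is derivable, then no world of any model
  forces $\Xi(s)\cup\Psi$ and refutes $\Omega$.
\end{lemma}

Let $\DB$ be a saturated database and $\tau=\Psi\vdash_s\Omega$. We
write $\DB\rhd\tau$ if a member of $\DB$ subsumes
$\Psi\cap\Sl\Rightarrow_s\Omega$.

\begin{lemma}\label{lem:eval}
  $\DB\rhd\tau$ iff there is a model whose root $\rho$ forces
  $\Psi\cap\Sl$, refutes $\Omega$ and satisfies
  $\lab(\rho)\subseteq s$.
\end{lemma}
\begin{proof}
  From left to right, use Lemma~\ref{lem:sound}. Conversely, such a
  model is an $L$-model by (J4), and we use Lemma~\ref{lem:sim} and
  saturation. \qed
\end{proof}

\begin{lemma}\label{lem:block}
  Let $\tau=\Psi\vdash_s\Omega$ be critical and $\DB\not\rhd\tau$. Then
  the set $\Bcal_\tau$ of the tasks $(\Lambda',s')$ such that
  $\DB\not\rhd(\Psi\vdash_{s'}\Lambda')$ is blocking.
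\end{lemma}
\begin{proof}
  Suppose that a plan $(\Lambda_1,s_1),\dots,(\Lambda_k,s_k)$ avoids
  $\Bcal_\tau$, and put $\Psi_0=\Psi\cap\Sl$. By Lemma~\ref{lem:eval}
  there are disjoint models with roots $\rho_1,\dots,\rho_k$ such that
  $\rho_j$ forces $\Psi_0$, refutes $\Lambda_j$ and has
  $\lab(\rho_j)\subseteq s_j$. Add a root $\rho$ below them, with
  $V(\rho)=\Psi_0\cap\PV$. By (J2) and (J3),
  $\lab(\rho)\subseteq J(s_1,\dots,s_k)\subseteq s$.

  We show by induction on formulas that $\rho$ forces $\Psi_0$ and
  refutes $\Omega$. For variables and $\bot$, this holds because $\tau$
  is not an axiom. For conjunctions and disjunctions, it holds because
  no local rule applies. Let $A\imp B\in\Psi_0$. Since $L\imp$ does not
  apply, $A\in\Omega$ or $B\in\Psi_0$. All children of $\rho$ force
  $A\imp B$, so $\rho$ forces it by~\eqref{eq:imp}. Let
  $A\imp B\in\Omega$. If it is in $\Lambda$, some $\rho_j$ refutes it.
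  Otherwise $A\in\Psi_0$ and, since $R\imp$ does not apply,
  $B\in\Omega$. In both cases $\rho$ refutes it.

  By Lemma~\ref{lem:eval} we get $\DB\rhd\tau$, a contradiction. \qed
\end{proof}

The procedure $\textsc{BSearch}(\tau,\DB)$ is defined by cases.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item If $\tau$ is an axiom, return it.
\item Otherwise, if some local rule applies, apply any one and recur on
  its premises.
\item Otherwise, compute $\Bcal_\tau$ by querying $\DB$, apply
  $\mathrm{Split}$ with this set and recur on its premises.
\end{enumerate}
No choice is ever revised.

\begin{theorem}[Correctness of \textsc{BSearch}]\label{th:bsearch}
  If $\DB\not\rhd\tau$, then $\textsc{BSearch}(\tau,\DB)$ returns a
  $\GT$-derivation of $\tau$.
\end{theorem}
\begin{proof}
  The condition $\DB\not\rhd\tau$ is preserved when formulas are added
  to $\tau$. So it passes to the premises of local rules and to the
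  premises $\tau[A;B]$. For the same reason, and by the definition of
  $\Bcal_\tau$, it holds for the premises
  $\Psi,C\vdash_{s'}\Lambda'$. Thus it holds in every call, and (B3) is
  a correct application of $\mathrm{Split}$ by Lemma~\ref{lem:block}.
  The recursion ends by Lemma~\ref{lem:term}. \qed
\end{proof}

\begin{theorem}[Duality]\label{th:duality}
  For every tree logic $L$ and every formula $G$, the following are
  equivalent:
  \begin{enumerate}[label=(\roman*)]
  \item $G\in L$;
  \item $G$ has no $\FRT$-derivation;
  \item $G$ has a $\GT$-derivation;
  \item $\bigwedge\Xi(s_L)\imp G$ belongs to $\IPL$.
  \end{enumerate}
  When they hold, \textsc{BSearch} builds from any saturated database,
  without backtracking, a $\GT$-derivation of $G$ of height less than
  $(N+1)^2$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{th:sound}, (i) implies (ii). If (ii) holds, no sequent
  of a saturated database $\DB$ has $G$ on the right, so
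  $\DB\not\rhd(\cdot\vdash_{s_L}G)$. Theorem~\ref{th:bsearch} and
  Lemma~\ref{lem:term} then give (iii) and the last assertion. By
  Lemma~\ref{lem:gtsound} and the completeness of $\IPL$ for finite
  models, (iii) implies (iv). Finally, $\Xi(s_L)$ consists of instances
  of the $\varphi_F$ with $F\in\Fcal$. These are in $L$ by
  Lemma~\ref{lem:basis}, so (iv) implies (i). \qed
\end{proof}

In particular, both calculi are complete, and $L$ is axiomatized over
$\IPL$ by the finitely many formulas $\varphi_F$ with $F\in\Fcal$. It
remains to prove the soundness lemma.

\begin{proof}[of Lemma~\ref{lem:gtsound}]
  Say that a world \emph{falsifies} $\Psi\vdash_s\Omega$ if it forces
  $\Xi(s)\cup\Psi$ and refutes $\Omega$. We use induction on the
  derivation. No world falsifies an axiom, and a world falsifying the
  conclusion of a local rule falsifies one of its premises.

  Let $\tau=\Psi\vdash_s\Omega$ be obtained by $\mathrm{Split}$ with the
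  blocking set $\Bcal$. Suppose that $\tau$ is falsified in some model,
  and let $\alpha$ be a maximal world falsifying it. Put
  $R=\bigvee\Omega$. Then $\alpha$ refutes $R$ and every $\beta>\alpha$
  forces $R$, which is (W1). For $\beta\ge\alpha$ let
  \[
    t(\beta)=\{F\in\Tr\mid\beta\mbox{ refutes some member of }\Xi_F\}.
  \]
  Then $\beta$ forces $\Xi(t(\beta))$, and
  $t(\beta)\subseteq t(\alpha)\subseteq s$.

  Let $A\imp B\in\Lambda$. By the induction hypothesis, $\alpha$ does
  not falsify $\tau[A;B]$. As $\alpha$ refutes $A\imp B$, so does some
  $\beta>\alpha$. Choose $\beta_1,\dots,\beta_k>\alpha$, with $k$ as
  small as possible, such that each member of $\Lambda$ is refuted at
  some $\beta_j$. Assigning each member to one such $j$, we obtain a
  partition $\Lambda_1,\dots,\Lambda_k$ of $\Lambda$, whose blocks are
  nonempty since $k$ is minimal. Put $Q_j=\bigvee\Lambda_j$ and
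  $s_j=t(\beta_j)$. The world $\beta_j$ refutes $Q_j$. Moreover,
  \begin{equation}\label{eq:sep}
    \mbox{no $\beta>\alpha$ refutes both $Q_i$ and $Q_j$ with $i\neq j$,}
  \end{equation}
  since otherwise $\beta$ could replace both $\beta_i$ and $\beta_j$.

  We claim that $J(s_1,\dots,s_k)\subseteq t(\alpha)$. Let
  $F=\bullet(F_1+\dots+F_n)$ belong to $J(s_1,\dots,s_k)$. If
  $F\in s_j$ for some $j$, then $F\in t(\alpha)$. Otherwise (J1) gives
  an injection $f$ with $F_l\in t(\beta_{f(l)})$ for every $l$. Choose
  $C_l\in\Xi_{F_l}$ refuted at $\beta_{f(l)}$, and consider
  \[
    \Fork(R,\;Q_{f(1)},\dots,Q_{f(n)},\;C_1,\dots,C_n).
  \]
  This formula is in $\Xi_F$, because the variables of the
  $\varphi_{F_l}$ were renamed apart. The world $\alpha$ forks for its
  arguments: (W1) was noted above, (W2) follows from~\eqref{eq:sep}, and
  $\beta_{f(l)}$ witnesses (W3). By Lemma~\ref{lem:fork}, $\alpha$
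  refutes the formula, so $F\in t(\alpha)$. This proves the claim.

  Since $t(\alpha)\subseteq s$, the tasks $(\Lambda_j,s_j)$ form a plan,
  so some $(\Lambda_j,s_j)$ is in $\Bcal$. The world $\beta_j$ forces
  $\Xi(s_j)$ and $\Psi$. It forces $R$, hence some $C\in\Omega$, and it
  refutes $\Lambda_j$. Thus it falsifies the premise
  $\Psi,C\vdash_{s_j}\Lambda_j$, against the induction hypothesis. \qed
\end{proof}

\section{Minimality}\label{sec:min}

We distinguish what the calculus can express from what \textsc{FSearch}
computes.

\begin{theorem}\label{th:min}
  Let $L$ be a tree logic and $G\notin L$.
  \begin{enumerate}[label=(\roman*)]
  \item The frame of every $L$-countermodel for $G$ is isomorphic to the
    frame of $\Mod(\Dcal)$, for some derivation $\Dcal$ of $G$. In
    particular, extracted models attain the minimum height, the minimum
    number of worlds, and every feasible combination of height and size.
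  \item Let $h$ be least such that $R_h$ contains a derivation of $G$,
    and let $\Dcal$ be a lightest one there. Then $\Mod(\Dcal)$ has
    minimal height among the $L$-countermodels for $G$, and it has no
    more worlds than any tree-shaped $L$-countermodel of that height.
  \item A lightest derivation of $G$ in $R_N$ yields an $L$-countermodel
    with no more worlds than any tree-shaped $L$-countermodel for $G$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Point (i) follows from Lemma~\ref{lem:sim}. By the same lemma, an
  $L$-countermodel $\K$ gives a derivation of $G$ whose rank is the
  height of $\K$. If $\K$ is a tree, the weight of this derivation is
  the number of worlds of $\K$. By Lemma~\ref{lem:prune}, the minimal
  height and the minimal size of a tree-shaped $L$-countermodel are each
  attained with height at most $N$. Now (ii) and (iii) follow from
  Theorems~\ref{th:sound} and~\ref{th:search}, since the weight of a
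  derivation bounds the size of its model. \qed
\end{proof}

\begin{example}\label{ex:gap}
  We iterate an example of~\cite{FF}. Let $L=\IPL$ and
  \[
    G_n=\bigvee_{1\le i\le n}
        \bigl((p_i\imp q_i)\lor(q_i\imp p_i)\bigr).
  \]
  Apply $\mathrm{Join}$ to the axiom with $X=\{p_1,\dots,p_n\}$ and with
  $X=\{q_1,\dots,q_n\}$. Collect the two conclusions by $\mathrm{Add}$
  and apply $\mathrm{Join}$ with $X=\emptyset$. This derives $G_n$, and
  the extracted model is a tree of height $1$ with three worlds.

  In contrast, every model extracted from an $\FRJ(G_n)$-derivation of
  $G_n$ has at least $n+1$ worlds. We use the terminology of~\cite{FF}.
  The derivation ends with a join, with conclusion
  $\Gamma\Rightarrow G_n$. Going up from it through applications of the
  rule $\lor$, we reach irregular sequents with right formulas
  $p_i\imp q_i$ and $q_i\imp p_i$, for each $i$. Suppose that both come
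  from the rule $\imp_\in$. Then $p_i$ is in the stable set of the
  first, so $p_i\in\Gamma$. But the premise of the second is an axiom
  without $p_i$ on the left, so $p_i\notin\Gamma$. Hence one of the two
  comes from $\imp_{\notin}$. Its premise is a regular sequent with
  right formula $p_i$ or $q_i$, and such a sequent is a world of the
  extracted model. These $n$ worlds and the root are all distinct.
  \hfill$\Diamond$
\end{example}

\textsc{FSearch} is not guaranteed to find the fewest worlds, because
the weight counts a shared world several times. The next theorem shows
that this limitation has a complexity-theoretic cause. Let
$\textsc{Size}_L$ be the problem of deciding, given $G$ and $k$ in
binary, whether $G$ has an $L$-countermodel with at most $k$ worlds. A
tree is \emph{binary} if each world has at most two children.

\begin{theorem}\label{th:dich}
  Let $L$ be a tree logic.
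  \begin{enumerate}[label=(\roman*)]
  \item If some binary tree is not an $L$-frame, then every $G\notin L$
    has a tree-shaped $L$-countermodel with $N^{O(1)}$ worlds, $L$ is
    coNP-complete and $\textsc{Size}_L$ is NP-complete.
  \item Otherwise, $L$ is PSPACE-complete and $\textsc{Size}_L$ is
    NEXPTIME-complete.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By~\eqref{eq:imp}, (J3) and (J4), one can check in polynomial time
  whether a given model is an $L$-countermodel for $G$. So
  $\textsc{Size}_L$ is always in NEXPTIME.

  (i) Let $Y_d$ be the complete binary tree of height $d$. Every binary
  tree embeds in some $Y_d$, so there is a $d$ such that $Y_d$ embeds in
  no tree that is an $L$-frame. Consider the trees of height at most $N$
  in which each world has at most $N$ children. Let $n_c$ be the largest
  size of such a tree in which $Y_c$ does not embed, with $n_0=0$. In a
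  tree omitting $Y_c$, the worlds $\alpha$ with $Y_{c-1}\emb U(\alpha)$
  form a downward closed chain, since two incomparable ones would give
  an embedding of $Y_c$. Removing this chain leaves at most $N(N+1)$
  trees omitting $Y_{c-1}$. Hence $n_c\le(N+1)(1+Nn_{c-1})$, and
  $n_d\le(N+1)^{2d}$. With Lemma~\ref{lem:prune}, this gives the bound
  on countermodels and both upper bounds. For hardness, $G$ is a
  classical tautology iff $\neg\neg G\in L$, iff $G$ has no countermodel
  with one world.

  (ii) A critical sequent $\tau$ is derivable iff all the sequents
  $\tau[A;B]$ with $A\imp B\in\Lambda$ are derivable and every plan has
  a task $(\Lambda',s')$ such that $\Psi,C\vdash_{s'}\Lambda'$ is
  derivable for every $C\in\Omega$. Plans have polynomial size. So, by
  Lemma~\ref{lem:term}, derivability in $\GT$ is decidable in
  alternating polynomial time, and $L$ is in PSPACE by
  Theorem~\ref{th:duality}. The two lower bounds are proved in
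  Appendix~\ref{app}. \qed
\end{proof}

\section{Related and future work}

The overall design comes from~\cite{FF}: regular and irregular sequents,
join rules, extracted models, rank, saturated databases and their use as
an oracle in backward search. The remark that minimizing worlds calls
for several formulas on the right is also made there, with a warning
about the number of sequents. The warning applies to $\FRT$, which has
one sequent of rank $0$ for each set of left variables. Both calculi
have $2^{O(N)}$ sequents in all, but we have no implementation and make
no claim about practical performance.

To our knowledge, the only intermediate logics with forward refutation
calculi so far were $\IPL$ and the G\"odel-Dummett logics~\cite{FFGD},
all of which are tree logics. For $\IPL$, tree-shaped countermodels of
minimal height are built by backward search in~\cite{LSJ};
Theorem~\ref{th:min}(ii) shows that the output of \textsc{FSearch} is
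never larger. The procedure of~\cite{ASP} minimizes worlds in $\IPL$ by
means of an ASP solver, and Theorem~\ref{th:dich} gives the complexity
of the underlying problem. Computing the formulas true at a world from a
set of variables and implications is close to~\cite{GT}, and
\textsc{FSearch} is a lightest-derivation computation in the spirit
of~\cite{Knuth}. The labels are the states of the usual bottom-up
automaton for homeomorphic embedding.

Logics of classes of trees were studied by Drugush~\cite{Dr82,Dr84}, who
treated their unions and their finite model property. We have not been
able to consult the text of those papers, and we claim no priority for
Lemma~\ref{lem:basis} or for the finite axiomatizability and
decidability of tree logics. The formula $\Fork$ is a variant of the
axioms of Gabbay and de Jongh~\cite{GdJ}, modified so that it can be
nested, and Theorem~\ref{th:duality}(iv) extends their completeness
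theorem for bounded branching. The rule $\mathrm{Split}$ combines
blocking sets with two known devices: treating all right implications at
once, as in Sonobe's calculus~\cite{Sonobe}, and assuming the succedent
in later worlds, as in the calculi for provability logic~\cite{Avron}.
The PSPACE lower bound is a routine encoding after
Statman~\cite{Statman}. Je\v{r}\'abek~\cite{Jer} proves general lower
bounds of this kind, and a coNP/PSPACE classification for the
cluster-extensible modal logics.

Our labels depend only on the unravelling of a frame. They therefore
cannot express conditions such as width at most $2$, or the frame
condition of Kreisel-Putnam logic. We leave open whether these logics
admit a duality of the same kind with singly exponential databases.

\appendix
\section{Lower bounds}\label{app}

Assume that all binary trees are $L$-frames. By unravelling, so is every
frame whose worlds have at most two children.

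Fix $m\ge1$ and take variables $e$ and $p_i^0,p_i^1$ for $1\le i\le m$.
For $\circ\in\{\land,\lor\}$, let
\[
  D_i=p_i^0\lor p_i^1,\qquad D_{m+1}=e,\qquad
  A_i^\circ=\bigl((p_i^0\imp D_{i+1})\circ(p_i^1\imp D_{i+1})\bigr)
  \imp D_i .
\]
For a Boolean formula $\theta(x_1,\dots,x_m)$, obtain $\theta^+$ from
its negation normal form by replacing the literals $x_i$ and $\neg x_i$
with $p_i^1$ and $p_i^0$. For a binary word $w$ of length at most $m$, a
\emph{$w$-world} is a world that forces $p_j^{w_j}$ for all $j\le|w|$
and refutes $D_{|w|+1}$. A $w$-world with $|w|=m$ forces $\theta^+$
whenever $\theta(w)$ is true. Moreover:
\begin{enumerate}[label=($\ast$),leftmargin=*]
\item Let $|w|=i-1<m$. A $w$-world forcing $A_i^\lor$ lies below a
  $w0$-world and a $w1$-world. A $w$-world forcing $A_i^\land$ lies
  below a $w0$-world or a $w1$-world.
\end{enumerate}
Indeed, such a world refutes $D_i$, and hence the antecedent of
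$A_i^\circ$.

\paragraph{$L$ is PSPACE-hard.}
Given a quantified Boolean sentence
$\mathsf Q_1x_1\dots\mathsf Q_mx_m\,\theta$, let $\circ_i$ be $\lor$ if
$\mathsf Q_i=\forall$ and $\land$ otherwise. Put
\[
  G=\Bigl(\bigwedge_iA_i^{\circ_i}\land\bigl((\neg\theta)^+\imp e\bigr)
    \Bigr)\imp D_1 .
\]
Suppose that $G$ has a countermodel. Starting from a world that forces
the antecedent and refutes $D_1$, ($\ast$) gives a strategy for the
existential player, each play $w$ of which ends in a $w$-world. This
world refutes $e$, hence $(\neg\theta)^+$, so $\theta(w)$ is true. Thus
the sentence is true.

Conversely, take the binary tree of the partial plays of a winning
strategy, with $V(w)=\{p_j^{w_j}\mid j\le|w|\}$. No world forces
$(\neg\theta)^+$. A world refuting $D_i$ has length less than $i$, and
its extensions of length $i$ show that it refutes the antecedent of
$A_i^{\circ_i}$. So this is an $L$-countermodel for $G$.

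\paragraph{$\textsc{Size}_L$ is NEXPTIME-hard.}
We reduce from oracle 3-satisfiability, which is
NEXPTIME-complete~\cite{BFL}. An instance is a Boolean formula
$\theta(z,b_1,b_2,b_3,t_1,t_2,t_3)$, where $z$ is a tuple of variables,
each $b_c$ is an $n$-tuple and each $t_c$ is a single variable. The
question is whether some $g:\{0,1\}^n\to\{0,1\}$ makes
$\theta(z,b_1,b_2,b_3,g(b_1),g(b_2),g(b_3))$ true for all
$z,b_1,b_2,b_3$.

Let $m=|z|+3(n+1)$. Read $w\in\{0,1\}^m$ as $(z,\ell_1,\ell_2,\ell_3)$,
with $\ell_c=(b_c,t_c)$. Call $w$ \emph{bad} if it makes $\theta$ false,
or if $b_1=b_2=b_3$ and $t_1\ne t_2$. Badness is expressed by a Boolean
formula $\chi$ of polynomial size. Call $H\subseteq\{0,1\}^{n+1}$
\emph{hitting} if it contains one of $\ell_1,\ell_2,\ell_3$ for every
bad $w$. A hitting set contains $(b,0)$ or $(b,1)$ for each $b$. So, if
it has at most $2^n$ elements, it has the form
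$\{(b,1-g(b))\mid b\in\{0,1\}^n\}$. A set of this form is hitting iff
$g$ is a solution. Thus the instance is positive iff there is a hitting
set with at most $2^n$ elements.

Take new variables $u_1,\dots,u_{n+1}$, and let $i(c,j)$ be the position
in $w$ of the $j$-th bit of $\ell_c$. Put
\begin{align*}
  E_c&=\bigwedge_j\bigl((p^1_{i(c,j)}\land u_j)\lor
                        (p^0_{i(c,j)}\land\neg u_j)\bigr),\\
  A&=\bigwedge_i\bigl(A_i^\lor\land(p_i^0\land p_i^1\imp e)\bigr)
     \land\neg\neg e\land
     (D_m\land\chi^+\imp e\lor E_1\lor E_2\lor E_3),
\end{align*}
and let $G=A\imp D_1$ and $k=2^{m+1}-1+2^n$.

Let $H$ be hitting, with $|H|\le2^n$. For each $w\in\{0,1\}^m$ choose
$\ell(w)\in H$, taking it among $\ell_1,\ell_2,\ell_3$ if $w$ is bad.
Start from the tree of all words of length at most $m$. Add one final
world for each chosen element of $H$, and make $\ell(w)$ the only child
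of $w$. The valuation is as follows.
\begin{itemize}
\item A word $w$ gets the variables $p_j^{w_j}$ for $j\le|w|$. If
  $|w|=m$, it also gets the $u_j$ such that $\ell(w)_j=1$.
\item A final world $\ell$ gets $e$, all the $p_i^0$ and $p_i^1$, and
  the $u_j$ such that $\ell_j=1$.
\end{itemize}
This is an $L$-model with at most $k$ worlds, and its root refutes
$D_1$. The root forces each $A_i^\lor$ as before, and it forces
$p_i^0\land p_i^1\imp e$ and $\neg\neg e$. A non-final world forcing
$D_m\land\chi^+$ is a bad word $w$, and it forces $E_c$ where
$\ell(w)=\ell_c$. So the root forces $A$ and refutes $G$.

Conversely, take a countermodel for $G$ with at most $k$ worlds. We may
assume that its root forces $A$ and refutes $D_1$. By ($\ast$), there is
a $w$-world $\alpha_w$ for every word $w$ of length at most $m$. Because
of $A_i^\lor$, a world forcing $D_{i+1}$ forces $D_i$. So $\alpha_w$
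refutes $e$, and therefore it refutes $p_j^{1-w_j}$ for $j\le|w|$. This
separates the worlds $\alpha_w$ for words of equal length. If
$|w|<|w'|$, then $D_{|w|+1}$ separates $\alpha_w$ from $\alpha_{w'}$.
Final worlds force $e$, so the $\alpha_w$ are $2^{m+1}-1$ distinct
non-final worlds, and there are at most $2^n$ final worlds.

Let $H$ be the set of the vectors of truth values of
$u_1,\dots,u_{n+1}$ at the final worlds. If $w$ is bad, then $\alpha_w$
forces $D_m\land\chi^+$ and refutes $e$, so it forces some $E_c$. Hence
it forces $u_j$ if the $j$-th bit of $\ell_c$ is $1$, and $\neg u_j$
otherwise. Any final world above $\alpha_w$ then shows that
$\ell_c\in H$. So $H$ is a hitting set with at most $2^n$ elements.
\qed

\end{document}
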